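\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{fact}{Fact}
\newcommand{\RR}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\HH}{\mathsf H}
\newcommand{\mm}{\mathsf m}
\newcommand{\T}{\top}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\title{On the Optimal Noise Sensitivity of Multi-Pass Sketching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Randomized algorithms for the partial SVD access a large matrix in a few passes, each of which multiplies the matrix or its transpose by a block of vectors. For spiked random matrices, exact asymptotics are known for particular one- and two-pass methods. Lower bounds for general adaptive algorithms are known only up to constant factors.

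We determine the exact fundamental limit, for any fixed number of passes and for block sizes proportional to the dimension. The largest overlap with the signal singular vectors that any adaptive algorithm can achieve, regardless of its running time, is given by the smallest solution of an explicit finite system of equations. Block Krylov queries attain it in polynomial time.

For one spike and $k$ alternating passes, we obtain an optimal spectral estimator, the optimal denoising error, and a formula for the sharp detection threshold. At a small undersampling ratio $\beta$, this threshold is $(1+o(1))\beta^{-1/(4k)}$. The randomized SVD misses the two-pass threshold at every aspect ratio and every sketch size, and a reweighting of its output closes the gap.
\end{abstract}

\section{Introduction}

When a matrix is too large for a full singular value decomposition (SVD), its leading components are usually computed by a randomized method that makes a few passes over the data. The randomized SVD (R-SVD) \cite{HMT} makes two passes, or $2q+2$ with $q$ power iterations. Block Krylov methods \cite{MM,TW} make the same products and retain all the intermediate blocks.

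Romanov \cite{Rom} computed exactly what the two-pass R-SVD loses on a low-rank signal in Gaussian noise. Let the matrix be $n$-by-$m$ and the sketch have width $d$, with $m/n\to\gamma$ and $d/m\to\beta$. In units where the full SVD has detection threshold $1$, the R-SVD has threshold about $(1+1/\gamma)^{1/8}\beta^{-1/8}$ for small $\beta$. For a one-pass sketch the threshold is of order $\beta^{-1/4}$ \cite{YLDW}. The effect of further passes was left open in \cite{Rom}.

Results of this kind describe a given algorithm. They do not say how much of the loss is forced by the budget. A better method might choose its next queries from a posterior distribution, mix old directions with fresh ones, or process the answers in exponential time. We therefore ask: \emph{what is the best accuracy that any algorithm can achieve with $k$ passes of width $d$?} This paper gives an asymptotically exact answer.

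\subsection{Main contributions and paper structure}

Section~\ref{sec:setup} defines the model, and Section~\ref{sec:main} states the following results.
\begin{itemize}
\item An explicit upper bound on the singular vector overlaps of every adaptive algorithm, for any fixed rank and any schedule of left and right products (Theorem~\ref{thm:converse}).
\item A matching algorithm with block Krylov queries, whenever each pass is wide enough to multiply the answers of the previous one (Theorem~\ref{thm:attain}). This covers both alternating and two-sided passes.
\item For one spike and alternating passes, an optimal spectral estimator (Theorem~\ref{thm:spectral}) and the sharp threshold for detection and for recovery (Theorem~\ref{thm:threshold}).
\end{itemize}
Section~\ref{sec:discussion} compares the optimum with the R-SVD, and Section~\ref{sec:denoise} treats denoising. The proofs are in Section~\ref{sec:proofs}, with four technical arguments in the appendix.

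The main difficulty is that the queried subspaces are arbitrary functions of the noise, so the observed matrix has no tractable law. We first bound the estimation error by the inverse of the posterior Fisher information. We then remove the passes one at a time, starting from the last, using a Dyson equation that holds conditionally on the past. A trace inequality eliminates the unknown subspaces. What remains is a finite list of scalar inequalities, which become equalities for Krylov queries.

\subsection{Related works}

Exact asymptotics for specific sketches appear in \cite{YLDW,Rom}. Power iterations at diverging signal strength are studied in \cite{ZT}, and the best choice of embedding within the R-SVD in \cite{EW}.

The closest lower bound is that of Simchowitz, El Alaoui and Recht \cite{SAR}. They use a spiked Wigner matrix, allow batches of queries, and bound the growth of the signal mass inside the query span. The sequence $\rho_j$ below tracks the complementary mass exactly. Later work includes a reduction of adaptive algorithms to wider block Krylov methods \cite{Chewi}, bounds for low-rank approximation \cite{BN,Zhang}, and round lower bounds for general linear measurements \cite{KW}. Posterior second moments are used in \cite{Zhang}, for a Wishart ensemble. These results determine the number of queries or rounds up to constant or logarithmic factors, which does not locate a threshold or a risk at a given $k$.

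For fully observed matrices the Bayes risk is known \cite{Mio}, and so it is for a fixed block pattern of noise levels \cite{BR}, which covers non-adaptive sketches. Spectral methods for heteroscedastic noise were developed in \cite{PKK,MKK,ZM}. Our estimator has the form of the linearized message passing matrix of \cite{PKK,MKK}. A Dyson equation with a trivial and a nontrivial solution also appears in \cite{MKK}. In all these works the observation pattern is independent of the data. To our knowledge, the exact optimum over adaptive patterns has not been determined before.

\section{Problem Setup and Assumptions}\label{sec:setup}

We use the normalization of \cite{Rom}. Let $m/n\to\gamma\in(0,\infty)$, put $N=\sqrt{nm}$, and let
\[
Y=X+Z\in\RR^{n\times m},\qquad X=\sum_{i=1}^r\sigma_iu_iv_i^\T,\qquad Z_{ab}\overset{iid}{\sim}\mathcal N(0,1/N).
\]
The rank $r$ and the values $\sigma_i>0$ are fixed. The orthonormal frames $U=(u_i)$ and $V=(v_i)$ are independent and uniformly distributed. Our algorithms are rotation equivariant, so their guarantees hold for every deterministic $U,V$ as well. The results are therefore also minimax statements.

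\subsection{Multi-pass algorithms}

Fix $k\ge1$. In pass $j=1,\dots,k$, an algorithm chooses $d_j^R$ vectors in $\RR^m$ and $d_j^L$ vectors in $\RR^n$, and receives their products with $Y$ and $Y^\T$ respectively. The queries and the final output are arbitrary measurable functions of a random seed and the earlier answers. The deterministic list $(d_j^L,d_j^R)_{j\le k}$ is the \emph{schedule}. We may assume that the queries on each side are linearly independent.

Let $\mathcal L_j\subset\RR^n$ and $\mathcal R_j\subset\RR^m$ be the spans of the queries in the first $j$ passes. Let $\Pi_j$ be the orthogonal projection of $\RR^{n+m}$ onto $(\mathcal L_j\oplus\mathcal R_j)^\perp$, with $\Pi_0=I$, and let $P_j=\Pi_{j-1}-\Pi_j$. Bold letters denote symmetric dilations. After $j$ passes the algorithm knows
\[
\mathbf Y_j=\mathbf Y-\Pi_j\mathbf Y\Pi_j,\qquad\text{where}\quad \mathbf Y=\begin{bmatrix}0&Y\\Y^\T&0\end{bmatrix}.
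\]
Many quantities below are pairs $p=(p_1,p_2)$, with one coordinate for each side. Inequalities between pairs are coordinatewise. For a matrix $M$ on $\RR^n\oplus\RR^m$, write
\[
\tau(M)=N^{-1}(\tr M_{11},\ \tr M_{22}).
\]
We assume that $\omega_j=\lim\tau(\Pi_j)$ exists for each $j$ and that $\omega_k>0$. Thus $\omega_0=(\gamma^{-1/2},\gamma^{1/2})$, and neither side is queried completely.

A schedule is \emph{nested} if $d_{j+1}^L\ge d_j^R$ and $d_{j+1}^R\ge d_j^L$ for all $j<k$. One example is the two-sided schedule $d_j^L=d_j^R=d$. Another is the \emph{alternating} schedule, which has $d$ right queries in odd passes and $d$ left queries in even passes, with $d/m\to\beta>0$. The R-SVD, with or without power iterations, follows the alternating schedule.

On a nested schedule, \emph{block Krylov} queries the answers of the previous pass. It fills the remaining budget, and replaces linearly dependent queries, with independent Gaussian vectors. The only property of these queries that we use is
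\begin{equation}\label{eq:krylov}
\Pi_j\mathbf Y_{j-1}=0,\qquad 1\le j\le k.
\end{equation}

\subsection{Known results on the spiked model}

A spike produces an outlying singular value of $Y$ if and only if $\sigma_i>1$ \cite{BBP,BGN}. For comparison we record the corresponding result for the R-SVD, in an equivalent algebraic form.

\begin{fact}[{\cite[Theorem 2]{Rom}}]\label{fact:rsvd}
Let $\beta<\min(1,1/\gamma)$, $c=\beta\sqrt\gamma$ and $\phi=\sqrt{\beta(1+\gamma-\beta\gamma)}$. A spike produces an outlier in the R-SVD if and only if $\sigma_i>\sigma^*_{\rm RSVD}$, where $\lambda=(\sigma^*_{\rm RSVD})^2$ is the positive root of
\begin{equation}\label{eq:rsvd}
c\lambda(\lambda-\phi)=\phi(1-\phi\lambda).
\end{equation}
\end{fact}

\section{Main Results}\label{sec:main}

Fix $\sigma>0$. For pairs $p\le\omega_0$ define
\[
h_j(p)=\left(\frac{\omega_{j,1}}{1+\sigma^2(\omega_{0,2}-p_2)},\ \frac{\omega_{j,2}}{1+\sigma^2(\omega_{0,1}-p_1)}\right),\qquad \rho_0=\omega_0,\qquad \rho_j=h_j(\rho_{j-1}).
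\]
The sequence $\rho_j$ is positive and nonincreasing, and $\rho_j\le\omega_j$. Consider the following system for the pairs $w=(\mu_0,\dots,\mu_{k-1},e_1,\dots,e_k)$, with boundary values $e_0=0$ and $\mu_k=\rho_k$:
\begin{equation}\label{eq:system}
\mu_{j-1}=e_j+h_j(\mu_j+e_j),\qquad e_j=h_{j-1}(\mu_{j-1}+e_{j-1})-h_j(\mu_{j-1}),\qquad 1\le j\le k.
\end{equation}
It always has the \emph{trivial solution} $\bar w$, given by $\mu_j=\rho_j$ and $e_j=\rho_{j-1}-\rho_j$. Iterating the right-hand sides from zero converges to its smallest nonnegative solution (Lemma~\ref{lem:fixed}). In terms of that solution, set
\begin{equation}\label{eq:overlaps}
\mm_k=\mu_{k-1}+\sum_{j=1}^{k-1}e_j,\qquad \U_k^2(\sigma)=1-\frac{\mm_{k,1}}{\omega_{0,1}},\qquad \V_k^2(\sigma)=1-\frac{\mm_{k,2}}{\omega_{0,2}}.
\end{equation}
The trivial solution would give $\U_k=\V_k=0$.

No algorithm exceeds these overlaps, even if it may output a subspace of any sublinear dimension.

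\begin{theorem}[Converse for adaptive algorithms]\label{thm:converse}
Consider any schedule and any algorithm that outputs orthogonal projections $S_1$ on $\RR^n$ and $S_2$ on $\RR^m$, of rank $o(N)$. For every $i\le r$,
\[
\|S_1u_i\|\le\U_k(\sigma_i)+o_P(1),\qquad \|S_2v_i\|\le\V_k(\sigma_i)+o_P(1).
\]
\end{theorem}

One algorithm meets all $2r$ bounds simultaneously.

\begin{theorem}[Block Krylov queries are optimal]\label{thm:attain}
Suppose the schedule is nested and $\omega_k<\omega_0$. For every $\delta>0$ there is a polynomial-time algorithm with this schedule that outputs projections of rank at most $r$ such that, with probability tending to one,
\[
\|S_1u_i\|\ge\U_k(\sigma_i)-\delta,\qquad \|S_2v_i\|\ge\V_k(\sigma_i)-\delta\qquad\text{for all }i\le r.
\]
It runs block Krylov on a slightly noisier copy of $Y$. It does not use the values $\sigma_i$, provided its two accuracy parameters are small enough.
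\end{theorem}

For one spike and alternating passes, a single eigenvector suffices. Define
\begin{equation}\label{eq:HH}
D(p)=\sigma^2\diag(p_2I_n,\ p_1I_m),\qquad \HH_j(\sigma)=I+D(\omega_0)-D(\rho_j)\Pi_j-\sigma\mathbf Y_j.
\end{equation}
Note that $D$ exchanges the two coordinates of $p$.

\begin{theorem}[An optimal spectral estimator]\label{thm:spectral}
Let $r=1$, and run block Krylov on the alternating schedule. Let $(f_1,f_2)$ be an eigenvector for the smallest eigenvalue of $\HH_k(\sigma)$, and let $\hat u,\hat v$ be unit vectors in the directions of $f_1,f_2$. Then, in probability,
\[
|\langle u,\hat u\rangle|\to\U_k(\sigma),\qquad |\langle v,\hat v\rangle|\to\V_k(\sigma),\qquad \langle u,\hat u\rangle\langle v,\hat v\rangle\to\U_k(\sigma)\V_k(\sigma).
\]
\end{theorem}

The threshold can be found without solving \eqref{eq:system}. Put
\begin{equation}\label{eq:Xi}
\kappa_j=\sigma^4\,\frac{\rho_{j,1}^2\,\rho_{j,2}^2}{\omega_{j,1}\,\omega_{j,2}},\qquad \Xi_k(\sigma)=(\sigma^4-1)\sum_{j=1}^k\frac1{\kappa_1\cdots\kappa_j}.
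\end{equation}

\begin{theorem}[The $k$-pass threshold]\label{thm:threshold}
Let $r=1$ and let the schedule be alternating. There is a number $\sigma_k^*$ such that $\Xi_k(\sigma)>1$ if and only if $\sigma>\sigma_k^*$.
\begin{enumerate}
\item If $\sigma>\sigma_k^*$, then $\U_k,\V_k>0$, and some algorithm distinguishes $X+Z$ from $Z$ with both error probabilities tending to zero.
\item If $\sigma\le\sigma_k^*$, then $\U_k=\V_k=0$.
\item If $\sigma<\sigma_k^*$, then the transcript of every algorithm under $X+Z$ is contiguous to its transcript under $Z$. In particular, no test has both error probabilities tending to zero.
\end{enumerate}
\end{theorem}

\section{Discussion}\label{sec:discussion}

\subsection{The value of a pass}

For fixed $k$ and $\gamma$,
\begin{equation}\label{eq:smallbeta}
\sigma_k^*=(1+o(1))\,\beta^{-1/(4k)}\qquad\text{as }\beta\to0.
\end{equation}
To see this, let $\lambda=\sigma^2$ be of order $\beta^{-1/(2k)}$. By induction, $\omega_0-\rho_j=O(\beta\lambda^{j-1})$. Hence $\kappa_j=\lambda^2(1+O(\beta\lambda^{j-1}))$, while $\kappa_1=\lambda^2(1-\beta)$ exactly. Summing in \eqref{eq:Xi} gives $\Xi_k=1-\lambda^{-2k}+\beta+o(\beta)$, which proves \eqref{eq:smallbeta}.

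As an example, for $\gamma=1$ and $\beta=0.1$ the thresholds for one, two and three passes are about $1.778$, $1.188$ and $1.054$. The threshold of the R-SVD is about $1.217$.

\subsection{The R-SVD is strictly suboptimal}

\begin{corollary}\label{cor:rsvd}
For all $\gamma>0$ and $0<\beta<\min(1,1/\gamma)$, we have $\sigma_2^*<\sigma^*_{\rm RSVD}$.
\end{corollary}
\begin{proof}
With $\lambda=\sigma^2$ and $c,\phi$ as in Fact~\ref{fact:rsvd}, we have $\kappa_2=\lambda^2(1-\phi^2)/(1+c\lambda)^2$. So $\Xi_2>1$ is equivalent to
\[
(\lambda^2-1)(1+c\lambda)^2>(1-\beta\lambda^2)\lambda^2(1-\phi^2).
\]
At the root of \eqref{eq:rsvd} we have $(1+c\lambda)(\lambda-\phi)=\lambda(1-\phi^2)$, and the inequality becomes $\beta\lambda^2(\lambda-\phi)^2>(1-\phi\lambda)^2$. By \eqref{eq:rsvd} again, this says $\beta\phi^2>c^2$, which is the condition $\beta\gamma<1$.
\end{proof}

By \eqref{eq:smallbeta}, at small $\beta$ the R-SVD needs a sketch $1+1/\gamma$ times wider than necessary. The loss is largest for tall matrices. As $\gamma\to0$ with $\beta$ fixed, $\sigma^*_{\rm RSVD}$ tends to the one-pass value $\beta^{-1/4}$. In the same limit, $\sigma_2^*$ tends to the root of $\beta\sigma^4+\beta(1-\beta)\sigma^8=1$.

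The R-SVD does make optimal queries, since they are the two-pass Krylov queries. The loss comes from its last step. Its reduced matrix keeps all of the noise in the sketched directions and only part of the noise elsewhere, and a plain SVD ignores this difference. The term $D(\rho_k)\Pi_k$ in \eqref{eq:HH} corrects for it, with no further access to the data.

\subsection{Scope}

We assume Gaussian noise of known variance and a fixed number of passes. We do not claim that Theorem~\ref{thm:converse} is tight for schedules that are not nested. Theorems~\ref{thm:spectral} and \ref{thm:threshold} are proved only for one spike of known strength and alternating passes.

\section{Optimal Denoising}\label{sec:denoise}

The overlaps also determine the best denoising error among all estimators, of any rank.

\begin{corollary}
Let $r=1$ and let the schedule be alternating. The output $\hat X$ of any algorithm satisfies
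\[
\|X-\hat X\|_F^2\ge\sigma^2(1-\U_k^2\V_k^2)-o_P(1).
\]
The estimator $\sigma\U_k\V_k\,\hat u\hat v^\T$, with $\hat u,\hat v$ from Theorem~\ref{thm:spectral}, attains this bound.
\end{corollary}
\begin{proof}
Let $S_1,S_2$ project onto the leading $L=\lceil\sqrt N\rceil$ left and right singular vectors of $\hat X$. By Theorem~\ref{thm:converse},
\[
u^\T\hat Xv\le\|\hat X\|_F\big(\|S_1u\|\|S_2v\|+L^{-1/2}\big)\le\|\hat X\|_F(\U_k\V_k+o_P(1)).
\]
Expand the square and minimize over $\|\hat X\|_F$. The last claim follows from Theorem~\ref{thm:spectral}.
\end{proof}

\section{Proofs}\label{sec:proofs}

\paragraph{Notation.} The operator, Frobenius and nuclear norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$. ``W.h.p.'' means with probability tending to one. In a matrix relation, $o_P(1)$ refers to the operator norm. For pairs, $p\simeq p'$ means $p-p'=o_P(1)$. For matrices, $M\simeq M'$ means $\|M-M'\|_F=o_P(\sqrt N)$, which implies $\tau(M)\simeq\tau(M')$. This relation is preserved by multiplication by matrices of norm $O_P(1)$, and by applying a Lipschitz function to symmetric matrices.

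We need a regularized version of \eqref{eq:system}. For $\eps\ge0$ let $h_j^\eps(p)=h_j(p_1-\eps,p_2-\eps)$. Let $T_\eps(w)$ be the right-hand side of \eqref{eq:system} with $h^\eps$ in place of $h$, still with $\mu_k=\rho_k$. Its domain is the set of $w\ge0$ with $\mu_j+e_j\le\omega_0$ for $0\le j\le k$. A point of the domain is a \emph{supersolution} if $T_\eps(w)\le w$.

\begin{lemma}\label{lem:fixed}
\begin{enumerate}
\item[(a)] The iterates of $T_\eps$ from $0$ increase to a fixed point $w^\eps\le\bar w$, which lies below every supersolution. Moreover, $w^\eps\uparrow w^0$ as $\eps\downarrow0$.
\item[(b)] For $\eps>0$, $w^\eps$ is the only fixed point of $T_\eps$ in $[0,\bar w]$.
\item[(c)] Each coordinate of $w^0$ is upper semicontinuous in $\sigma$.
\end{enumerate}
\end{lemma}

Write $\mm_k^\eps$ for the pair in \eqref{eq:overlaps} evaluated at $w^\eps$.

\begin{lemma}\label{lem:alt}
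Let the schedule be alternating.
\begin{enumerate}
\item[(a)] If $\Xi_k\le1$, then $\mm_k=\omega_0$. If $\Xi_k<1$, then $\omega_0-\mm_k^\eps=O(\eps)$.
\item[(b)] If $\Xi_k>1$, then $\mm_k<\omega_0$. Moreover, at $w^0$, the pair $e_k$ is strictly smaller than $\rho_{k-1}-\rho_k$ on the side queried in pass $k$.
\end{enumerate}
\end{lemma}

These lemmas are proved in Appendices~\ref{app:fixed} and \ref{app:alt}.

\subsection{The posterior distribution}

It is convenient to make the spikes Gaussian. Let $x^{(i)}=(x_1^{(i)},x_2^{(i)})\sim\mathcal N(0,I_{n+m})$ be independent, and obtain $U,V$ from their two parts by Gram--Schmidt. The matrix $X^G=N^{-1}\sum_i\sigma_ix_1^{(i)}x_2^{(i)\T}$ satisfies $N\|X-X^G\|_F^2=O_P(1)$. Given the $x^{(i)}$, this quantity is the variance of the Gaussian log-likelihood ratio between $X+Z$ and $X^G+Z$. The two joint laws of $((x^{(i)}),Y)$ are therefore mutually contiguous, and it suffices to work with $Y=X^G+Z$.

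Single out one spike $x=x^{(i)}$, write $\sigma=\sigma_i$, and regard the other spikes as part of the seed. The algorithm then becomes an algorithm for the matrix
\[
A=X_0+Z,\qquad X_0=\sigma x_1x_2^\T/N,
\]
and observes $\mathbf A_j=\mathbf A-\Pi_j\mathbf A\Pi_j$. Condition on $x$, the seed and the first $j-1$ passes. By induction and rotation invariance, $\Pi_{j-1}\mathbf Z\Pi_{j-1}$ is then distributed as if $\Pi_{j-1}$ were deterministic. The same holds for the noise revealed in pass $j$,
\[
W_j=\Pi_{j-1}\mathbf Z\Pi_{j-1}-\Pi_j\mathbf Z\Pi_j.
\]

Let $S=\diag(S_1,S_2)$ be the output and put $\Pi_{k+1}=I-S$. Let $R_j(x)=\tau(\Pi_jxx^\T)$. For the analysis only, we reveal noisy versions of these masses:
\[
\hat\rho_j=R_j(x)+N^{-1/4}\xi_j\quad(1\le j\le k+1),\qquad \hat\rho_0=\omega_0,
\]
where the $\xi_j\sim\mathcal N(0,I_2)$ are independent. Let $\F_j$ be generated by the seed, the first $j$ passes, and $\hat\rho_1,\dots,\hat\rho_{j+1}$. Note that $\Pi_{j+1}$ is $\F_j$-measurable. Multiplying the Gaussian likelihoods of the passes shows that $x$ has conditional density proportional to $e^{-\Phi_j}$ given $\F_j$, where
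\[
\Phi_j(x)=\frac{\|x\|^2}2-\frac\sigma2x^\T\mathbf A_jx+\frac{\sigma^2N}2\big(R_{0,1}R_{0,2}-R_{j,1}R_{j,2}\big)+\frac{\sqrt N}2\sum_{l=1}^{j+1}\|\hat\rho_l-R_l\|^2.
\]
Define
\[
C_j=\E[xx^\T|\F_j],\qquad J_j=\E[\nabla^2\Phi_j|\F_j],\qquad H_j=I+D(\omega_0)-D(\hat\rho_j)\Pi_j-\sigma\mathbf A_j.
\]

\begin{lemma}\label{lem:post}
For $0\le j\le k$:
\begin{enumerate}
\item[(a)] $J_j\succ0$ and $C_j\succeq J_j^{-1}$.
\item[(b)] $J_j\simeq H_j$, and $\|J_j-H_j\|\le4\sigma^2\|C_j\|/N+o_P(1)=O_P(1)$.
\item[(c)] $\E\|H_jx-\nabla\Phi_j\|^2=o(N)$ and $\|H_jC_j-I\|_*=o_P(N)$.
\item[(d)] $\tau(\Pi_lC_j)\simeq\hat\rho_l\simeq R_l(x)$ for $0\le l\le j+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Integration by parts gives
\begin{equation}\label{eq:score}
\E[\nabla\Phi_j\,x^\T|\F_j]=I,\qquad \E[\nabla\Phi_j\nabla\Phi_j^\T|\F_j]=J_j.
\end{equation}
Hence $\left[\begin{smallmatrix}C_j&I\\I&J_j\end{smallmatrix}\right]\succeq0$, which gives (a), the Cram\'er--Rao inequality. Differentiating, $\nabla\Phi_j=(H_j+\mathcal E)x$ with
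\begin{equation}\label{eq:error}
\mathcal E=D(R_0-\omega_0)-D(R_j-\hat\rho_j)\Pi_j-2N^{-3/4}\sum_{l=1}^{j+1}\diag(\xi_{l,1}I_n,\xi_{l,2}I_m)\Pi_l.
\end{equation}
All moments of $\|\mathcal E\|$ tend to zero. Together with \eqref{eq:score} and Cauchy--Schwarz, this gives (c). Next,
\[
\nabla^2\Phi_j=H_j+\mathcal E+2\sigma(\mathbf X_0-\Pi_j\mathbf X_0\Pi_j)+O(N^{-3/2}\|x\|^2)
\]
in operator norm. The conditional mean of the third term has Frobenius norm $O_P(1)$ and operator norm at most $4\sigma^2\|C_j\|/N$. This gives (b). Part (d) holds because $\hat\rho_l$ is $\F_j$-measurable and $\hat\rho_l-R_l\to0$ in $L^2$.
\end{proof}

\subsection{Removing one pass}

Fix $\eps>0$ and put $a=\sigma^2\eps$. For a pair $s\ge0$ let
\[
G_j(s)=\big(J_j+aI+D(s)\Pi_j\big)^{-1},\qquad\text{so that}\quad 0\prec G_j(s)\preceq C_j,\quad \|G_j(s)\|\le1/a.
\]
Define the linear map
\[
\Sigma_j(M)=D(\tau(\Pi_{j-1}M))\Pi_{j-1}-D(\tau(\Pi_jM))\Pi_j=D(\tau(\Pi_{j-1}M))P_j+D(\tau(P_jM))\Pi_j.
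\]
The second form shows that it preserves positive semidefiniteness. By Lemma~\ref{lem:post}(d), $\Sigma_j(C_j)=\Sigma_j(C_{j-1})+o_P(1)$ and
\begin{equation}\label{eq:step}
H_j=H_{j-1}+\Sigma_j(C_{j-1})-\sigma W_j-\sigma(\Pi_{j-1}\mathbf X_0\Pi_{j-1}-\Pi_j\mathbf X_0\Pi_j)+o_P(1).
\end{equation}

The next lemma replaces pass $j$ by multiples of projections. It is a conditional form of the matrix Dyson equation (see \cite{AEK}), and is proved in Appendix~\ref{app:dyson}.

\begin{lemma}\label{lem:dyson}
Let $s\ge0$ be any random pair with $s=O_P(1)$. Put $G=G_j(s)$ and
\[
\hat G=\big(J_{j-1}+aI+D(s)\Pi_j+\Sigma_j(C_j-G)\big)^{-1}.
\]
Then $\tau(BG)\simeq\tau(B\hat G)$ for $B\in\{I,\Pi_{j-1},\Pi_j\}$.
\end{lemma}

The following inequality eliminates the algorithm's choice of subspace.

\begin{lemma}\label{lem:trace}
Let $M\succ0$, let $\Pi$ be a block diagonal projection with $\nu=\tau(\Pi)>0$, and put $z_l=\tau_l(\Pi M)/\nu_l$. Let $B=\diag(b_1I_n,b_2I_m)\succeq0$. Then, for $l=1,2$,
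\[
\tau_l(\Pi M^{-1})\ge\frac{\nu_l}{z_l},\qquad \tau_l\big(\Pi M^{-1}-\Pi(M+B\Pi)^{-1}\big)\ge\frac{\nu_l}{z_l}-\frac{\nu_l}{z_l+b_l}.
\]
\end{lemma}
\begin{proof}
The first bound is Cauchy--Schwarz. Let $\Pi^l$ be the part of $\Pi$ on side $l$, and let $M_t=M+tB\Pi$. Then
\[
-\frac d{dt}\tau_l(\Pi M_t^{-1})\ge\frac{b_l}N\|\Pi^lM_t^{-1}\Pi^l\|_F^2\ge\frac{b_l}{\nu_l}\tau_l(\Pi M_t^{-1})^2\ge\frac{b_l\nu_l}{(z_l+tb_l)^2}.
\]
Integrate over $t\in[0,1]$.
\end{proof}

\subsection{The converse}

\begin{proposition}\label{prop:lower}
For every algorithm and every $\eps>0$, we have $\tau(G_k(0))\ge\mm_k^\eps-o_P(1)$.
\end{proposition}
\begin{proof}
\emph{Step 1: a backward recursion.} Put $s_k=0$, and define successively
\[
G_j=G_j(s_j),\qquad s_{j-1}=\tau(\Pi_{j-1}(C_j-G_j))\ge0.
\]
For $0\le j\le k$ put
\[
\mu_j=\hat\rho_j-s_j,\qquad \Delta_j=\tau(\Pi_j(C_j-G_j))-s_j.
\]
All these pairs are $O_P(1)$. We have $\Delta_k\ge0$ and $s_{j-1}-\Delta_j=s_j+\tau(P_j(C_j-G_j))\ge0$. By Lemma~\ref{lem:post}(d),
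\begin{equation}\label{eq:traces}
\tau(\Pi_{j-1}G_j)\simeq\mu_{j-1},\qquad \tau(\Pi_jG_j)\simeq\mu_j-\Delta_j.
\end{equation}
Let $\hat G_j$ be the matrix in Lemma~\ref{lem:dyson} for $s=s_j$. By the definitions,
\begin{equation}\label{eq:Ghat}
\hat G_j^{-1}=G_{j-1}^{-1}-D(\Delta_j)\Pi_j=J_{j-1}+aI+D(s_{j-1})P_j+D(s_{j-1}-\Delta_j)\Pi_j.
\end{equation}
In particular $\|\hat G_j\|\le1/a$. Lemma~\ref{lem:dyson} and \eqref{eq:traces} give $\Delta_{j-1}\simeq\tau(\Pi_{j-1}(\hat G_j-G_{j-1}))$. If $\Delta_j\ge-o_P(1)$, then $\hat G_j\succeq G_{j-1}-o_P(1)$, and so $\Delta_{j-1}\ge-o_P(1)$. By backward induction this holds for all $j$. It follows that, up to $o_P(1)$,
\begin{equation}\label{eq:sandwich}
\tau(\Pi_j(\hat G_j-G_{j-1}))\le\Delta_{j-1}\le\tau(G_j)-\tau(G_{j-1}).
\end{equation}

\emph{Step 2: scalar inequalities.} Dilations have zero diagonal blocks. By Lemma~\ref{lem:post}(b), therefore, $\tau(\Pi_jJ_{j-1})\simeq\tau(\Pi_j(I+D(\omega_0-\hat\rho_{j-1})))$. Apply Lemma~\ref{lem:trace} with $M=\hat G_j^{-1}$, $\Pi=\Pi_j$ and $B=D(\max(\Delta_j,0))$. Using \eqref{eq:traces}--\eqref{eq:sandwich} we get, up to $o_P(1)$,
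\begin{align}
\mu_j-\Delta_j&\ge h_j^\eps(\mu_{j-1}+\Delta_j),\label{eq:i}\\
\Delta_{j-1}&\ge h_j^\eps(\mu_{j-1}+\Delta_j)-h_j^\eps(\mu_{j-1}).\label{eq:ii}
\end{align}
Next, $s_j+\Delta_j\simeq\tau(\Pi_j(C_{j-1}-\hat G_j))$. By Lemma~\ref{lem:post}(a) and \eqref{eq:Ghat},
\[
C_{j-1}-\hat G_j\succeq J_{j-1}^{-1}-\big(J_{j-1}+(aI+D(s_{j-1}-\Delta_j))\Pi_j\big)^{-1}.
\]
Lemma~\ref{lem:trace} with $M=J_{j-1}$ now gives, up to $o_P(1)$,
\begin{equation}\label{eq:iii}
s_j+\Delta_j\ge h_j(\mu_{j-1}+s_{j-1})-h_j^\eps(\mu_{j-1}+\Delta_j).
\end{equation}
Finally, $J_0\simeq I$. Together with \eqref{eq:sandwich}, this gives, up to $o_P(1)$,
\begin{equation}\label{eq:iv}
\tau(G_0)=\mu_0-\Delta_0=h_0^\eps(\mu_0),\qquad \tau(G_k)\ge\mu_0+\sum_{j=1}^{k-1}\Delta_j.
\end{equation}

\emph{Step 3: a supersolution.} Pass to any subsequence along which all these pairs converge jointly in law, and let the same letters denote the limits. They satisfy \eqref{eq:i}--\eqref{eq:iv} exactly. They also satisfy $0\le\Delta_j\le s_{j-1}$ for $j\ge1$, $\Delta_0\ge0$, and $\mu_j+s_j\le\omega_0$ with equality for $j=0$. Define
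\[
\tilde\mu_0=\mu_0,\quad \tilde e_0=0,\qquad \tilde\mu_j=\Delta_j+h_j^\eps(\tilde\mu_{j-1}+\Delta_j),\qquad \tilde e_j=\tilde\mu_{j-1}+\Delta_j-\tilde\mu_j.
\]
By \eqref{eq:i} and induction, $0\le\tilde\mu_j\le\mu_j$. Each coordinate of $h_j$ is an increasing convex function of one variable. Hence \eqref{eq:ii} and \eqref{eq:iii} remain true when $\mu_{j-1}$ is lowered to $\tilde\mu_{j-1}$.

The lowered form of \eqref{eq:iii} reads $\tilde\mu_j+s_j\ge h_j(\tilde\mu_{j-1}+s_{j-1})$. By induction $\tilde\mu_j+s_j\ge\rho_j$, and so $\tilde\mu_k\ge\rho_k$.

For $0\le j\le k$ we have $\tilde\mu_j-\Delta_j=h_j^\eps(\tilde\mu_j+\tilde e_j)$. This identity and the lowered form of \eqref{eq:ii} give
\[
\tilde\mu_{j-1}=\tilde e_j+h_j^\eps(\tilde\mu_j+\tilde e_j),\qquad \tilde e_j\ge h_{j-1}^\eps(\tilde\mu_{j-1}+\tilde e_{j-1})-h_j^\eps(\tilde\mu_{j-1}).
\]
Since $h_{j-1}\ge h_j$, induction shows that $\tilde e_j\ge0$. Also $\tilde\mu_j+\tilde e_j\le\mu_{j-1}+s_{j-1}\le\omega_0$. Lowering $\tilde\mu_k$ to $\rho_k$, we conclude that $(\tilde\mu,\tilde e)$ is a supersolution. By Lemma~\ref{lem:fixed}(a),
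\[
\tau(G_k)\ge\mu_0+\sum_{j=1}^{k-1}\Delta_j=\tilde\mu_{k-1}+\sum_{j=1}^{k-1}\tilde e_j\ge\mm_k^\eps.\qedhere
\]
\end{proof}

\begin{proof}
(Of Theorem~\ref{thm:converse}.) Since $S$ has rank $o(N)$ and $\|G_k(0)\|\le1/a$,
\[
R_{k+1}(x)\simeq\tau((I-S)C_k)\ge\tau((I-S)G_k(0))\ge\mm_k^\eps-o_P(1).
\]
Let $\eps\downarrow0$, and recall that $\|x_1/\sqrt n-u_i\|$ and $\|x_2/\sqrt m-v_i\|$ are $o_P(1)$.
\end{proof}

\subsection{Block Krylov queries}

In this subsection the queries satisfy \eqref{eq:krylov}. The matrix $\HH_j=\HH_j(\sigma)$ is computed from the full matrix $Y$, and $x'$ denotes any one of the other spikes.

\begin{proposition}\label{prop:krylov}
For $0\le j\le k$,
\begin{equation}\label{eq:kry}
\hat\rho_j\simeq\rho_j,\qquad \tau(\Pi_jxx'^\T)\simeq0,\qquad \HH_j\simeq J_j,\qquad \|\HH_jC_j-I\|_*=o_P(N).
\end{equation}
Moreover, for $\eps>0$ we have $\tau(G_k(0))\simeq\mm_k^\eps$, and $\tau(P_kG_k(0))$ converges to the component $e_k$ of $w^\eps$.
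\end{proposition}
\begin{proof}
Suppose the first two claims of \eqref{eq:kry} hold for some $j$; they do for $j=0$. Then $\HH_j-H_j$ equals $o_P(1)$ plus the contribution of the other spikes. That contribution has bounded rank and norm $O_P(1)$, and it maps $x$ to a vector of norm $o_P(\sqrt N)$. All the normalized quantities involved have bounded moments. So Lemma~\ref{lem:post} and \eqref{eq:score} give $\E\|\HH_jx-\nabla\Phi_j\|^2=o(N)$ and the last two claims.

For $j<k$, \eqref{eq:krylov} gives
\begin{equation}\label{eq:decouple}
\Pi_{j+1}\HH_j=(I+D(\omega_0-\rho_j))\Pi_{j+1}.
\end{equation}
Thus $\tau(\Pi_{j+1}\HH_jC_j)\simeq\omega_{j+1}$ says that $\hat\rho_{j+1}\simeq h_{j+1}(\rho_j)=\rho_{j+1}$. By \eqref{eq:score}, each coordinate of $\tau(\Pi_{j+1}\nabla\Phi_jx'^\T)$ has conditional second moment at most $\|J_j\|\|x'\|^2/N^2=o_P(1)$. With \eqref{eq:decouple}, this gives $\tau(\Pi_{j+1}xx'^\T)\simeq0$ and completes the induction.

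Return to the proof of Proposition~\ref{prop:lower}. Put $\Lambda=(1+a)I+D(\omega_0-\mu_{j-1})$ and $\hat\Lambda=\Lambda-D(\Delta_j)$. By \eqref{eq:decouple}, $G_{j-1}\Pi_j\simeq\Lambda^{-1}\Pi_j$ and $\hat G_j\Pi_j\simeq\hat\Lambda^{-1}\Pi_j$. The resolvent identity then gives $\hat G_j-G_{j-1}\simeq(\hat\Lambda^{-1}-\Lambda^{-1})\Pi_j$. Hence \eqref{eq:sandwich}, \eqref{eq:i}, \eqref{eq:ii} and \eqref{eq:iv} are equalities in the limit.

It follows that $\tilde\mu=\mu$, that $\mu_k=\rho_k$, and that $(\tilde\mu,\tilde e)$ is a fixed point of $T_\eps$. By \eqref{eq:traces}, $\tilde e_j$ is the limit of $\tau(P_jG_j)$. Since $G_j\preceq C_j$, this fixed point lies in $[0,\bar w]$. By Lemma~\ref{lem:fixed}(b) it equals $w^\eps$.
\end{proof}

The signal mass that the resolvent does not account for lies near the kernel of $\HH_k$. Let $Q_\theta$ be the spectral projection of $\HH_k$ onto $[-\theta,\theta]$.

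\begin{lemma}\label{lem:kernel}
Fix $\theta>0$. W.h.p., $\rank Q_\theta\le3\theta(n+m)$. For every output $S=\diag(S_1,S_2)$, of any rank,
\begin{equation}\label{eq:capture}
\tau((I-S)xx^\T)\le\mm_k+\frac{n+m}N\|(I-S)Q_\theta\|^2+o_P(1).
\end{equation}
\end{lemma}
\begin{proof}
Let $\psi(t)=t^{-1}1\{|t|>\theta\}$. Multiplying $\HH_kC_k-I$ by $\psi(\HH_k)$ gives $\|(I-Q_\theta)C_k-\psi(\HH_k)\|_*=o_P(N)$. Since $C_k$ is symmetric,
\begin{equation}\label{eq:Csplit}
\|C_k-Q_\theta C_kQ_\theta-\psi(\HH_k)\|_*=o_P(N).
\end{equation}
The function $\chi_a(t)=1/(\max(t,0)+a)$ is Lipschitz, so $\chi_a(\HH_k)\simeq\chi_a(J_k)=G_k(0)$. Also $\psi\le(1+a/\theta)\chi_a$. Proposition~\ref{prop:krylov} gives $\tau((I-S)\psi(\HH_k))\le(1+a/\theta)\mm_k+o_P(1)$ for every $a>0$. Now \eqref{eq:capture} follows from \eqref{eq:Csplit} and Lemma~\ref{lem:post}(d). For the rank, use $Q_\theta\preceq2\theta\chi_\theta(\HH_k)$ and $\mm_k^\eps\le\omega_0$.
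\end{proof}

\begin{proof}
(Of Theorem~\ref{thm:attain}.) Fix small $\alpha,\theta>0$. The algorithm generates two independent copies of $Z$ and mixes them with $Y$ by a $3\times3$ orthogonal matrix. This yields $Y^{(0)},Y^{(1)},Y^{(2)}$ with independent noises and signals $\sqrt{1-2\alpha}\,X$, $\sqrt\alpha X$, $\sqrt\alpha X$. A product with $Y$ provides the corresponding product with each of them. Run block Krylov on $Y^{(0)}$, and let $P_{\mathcal R}$ project onto $\mathcal R_k$. By \eqref{eq:kry} and $\rho_k\le\omega_k<\omega_0$, w.h.p.\ $V^\T P_{\mathcal R}V\succeq c_0I$, where $c_0>0$ does not depend on $\alpha$. The same holds on the left.

We first show how to reduce a subspace to dimension $r$. Let $E$ be a projection on $\RR^n$ that is independent of the noise in $Y^{(1)}$. The matrix $M=EY^{(1)}P_{\mathcal R}$ is known to the algorithm. Standard norm bounds for Gaussian matrices give
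\[
\Big\|MM^\T-\alpha EXP_{\mathcal R}X^\T E-\frac{\dim\mathcal R_k}NE\Big\|\le\eta:=K\sqrt{\rank E/N}+o_P(1)
\]
for a constant $K$. Let $E'$ project onto the leading $r$ eigenvectors of $MM^\T$ within the range of $E$, or let $E'=E$ if $\rank E\le r$. By Weyl's inequality, the compression of $\alpha XP_{\mathcal R}X^\T$ to the range of $E-E'$ has norm at most $2\eta$. Therefore
\begin{equation}\label{eq:reduce}
\|E'u_i\|^2\ge\|Eu_i\|^2-\frac{2\eta}{\alpha c_0\sigma_i^2}.
\end{equation}
Subspaces of $\RR^m$ are reduced in the same way, using $\mathcal L_k$.

For each trial value $\sigma'\in\theta^3\mathbb N\cap(0,1/\theta]$, form $\HH_k(\sigma')$ from $Y^{(0)}$ and compute its spectral projection $Q'$ onto $[-\theta,\theta]$. Discard $\sigma'$ if $\rank Q'>6\theta(n+m)$. Otherwise take the images of the range of $Q'$ in $\RR^n$ and in $\RR^m$, and reduce each to dimension $r$ using $Y^{(1)}$. On each side, sum the resulting subspaces over $\sigma'$. The sum has bounded dimension. Reduce it to dimension $r$ using $Y^{(2)}$; by \eqref{eq:reduce}, this last step loses only $o_P(1)$.

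Fix $i$, put $\sigma=\sqrt{1-2\alpha}\,\sigma_i$, and let $\sigma'$ be the nearest trial value. For small $\theta$, w.h.p.\ $\|\HH_k(\sigma')-\HH_k(\sigma)\|\le\theta^2$. Then $\rank Q'\le\rank Q_{2\theta}$, so w.h.p.\ $\sigma'$ is not discarded. Also
\[
\|(I-Q')Q_{\theta^2}\|\le\theta^{-1}\|\HH_k(\sigma')Q_{\theta^2}\|\le2\theta.
\]
By \eqref{eq:capture} and \eqref{eq:reduce}, the output satisfies $\|S_1u_i\|^2\ge\U_k^2(\sigma)-O(\sqrt\theta/\alpha)-o_P(1)$, and similarly on the right. Choose $\alpha$ small using Lemma~\ref{lem:fixed}(c), and then choose $\theta$ small.
\end{proof}

\subsection{The spectral gap}

From now on $r=1$ and the schedule is alternating. Fix a pass $j$, write $P=P_j$, and let $P'$ be the part of $\Pi_j$ on the side not queried in that pass. Then
\[
W_j=P\mathbf ZP'+P'\mathbf ZP,\qquad \Sigma_j(M)=\frac{\sigma^2}N\big(\tr(P'M)P+\tr(PM)P'\big).
\]
For $B$ in the span of $I,P,P'$, define
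\[
\Psi(B)=\Sigma_j\big(C_{j-1}-(H_{j-1}+B)^{-1}\big),\qquad B_\eps=\Sigma_j(C_j-G_j(0))\succeq0.
\]
If $H_{j-1}\succeq-o_P(1)$, then Lemmas~\ref{lem:post} and \ref{lem:dyson} give, for any algorithm,
\begin{equation}\label{eq:Psi}
\Psi(aI)\succeq-o_P(1),\qquad \Psi(aI+B_\eps)=B_\eps+o_P(1).
\end{equation}
The next lemma is a finite-dimensional form of the upper bound in Lehner's formula \cite{Leh}. It is proved in Appendix~\ref{app:norm}.

\begin{lemma}\label{lem:norm}
Let $B$ be a random combination of $I,P,P'$ with coefficients $O_P(1)$. Suppose that w.h.p.\ $H_{j-1}+B\succeq cI$ for a constant $c>0$. Then for each $t\in[0,1]$,
\[
H_{j-1}+t\Sigma_j(C_{j-1})-\sigma\sqrt t\,W_j\succeq t\Psi(B)-B-o_P(1).
\]
The same holds for any matrix with the conditional law of $W_j$ given $\F_{j-1}$.
\end{lemma}

We also use an elementary fact.
\begin{quote}
$(*)$ Suppose $\|M\|\le K$, $M\succeq cP-o(1)$, and the quadratic form of $M$ is at least $\delta$ on unit vectors in $\ker P$, where $K,c,\delta>0$ are constants. Then eventually $M\succeq\delta'I$ for a constant $\delta'>0$.
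\end{quote}
Indeed, the first and last assumptions give $M\succeq\frac\delta2I-K'P$ for a constant $K'$. A convex combination with the second assumption cancels $P$.

\begin{proposition}\label{prop:gap}
For block Krylov and $0\le j\le k$, there is $\delta>0$ such that:
\begin{enumerate}
\item[(a)] $H_j\succeq-o_P(1)$.
\item[(b)] W.h.p., the quadratic form of $H_j$ is at least $\delta$ on unit vectors in $\ker\Pi_j$.
\item[(c)] If $\Xi_j>1$, the smallest eigenvalue of $H_j$ is $o_P(1)$, and w.h.p.\ all the others exceed $\delta$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use induction, starting from $H_0=I$. The earlier results apply to the first $j$ passes, and $H_j=\HH_j+o_P(1)$.

On $\ker\Pi_j$, the form of $H_j$ equals that of $H_{j-1}+D(\hat\rho_{j-1})P$. Since $\rho_{j-1}>0$, claim (b) follows from the induction hypothesis and $(*)$, applied within this subspace.

Suppose $\Xi_j\le1$. We have $\|C_j\|\le1/a+\tr(C_j-G_j(0))$. Proposition~\ref{prop:lower} and Lemma~\ref{lem:alt}(a), with $\eps\downarrow0$, give $\|C_j\|=o_P(N)$. By Lemma~\ref{lem:post}, $H_j=J_j+o_P(1)\succeq-o_P(1)$.

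Suppose $\Xi_j>1$. The map $t\mapsto\Psi(aI+tB_\eps)$ is concave, because matrix inversion is convex. By \eqref{eq:krylov}, $H_{j-1}$ acts as a scalar on the range of $P'$. So the coefficient of $P$ in this map has the form $c_1-c_2/(c_3+tc_4)$, where $c_4$ is the coefficient of $P'$ in $B_\eps$. For $\eps\le1$, w.h.p.\ $c_2,c_3,c_4$ lie between positive constants that do not depend on $\eps$. For $c_4$ this follows from Proposition~\ref{prop:krylov} and Lemma~\ref{lem:alt}(b). Strict concavity and \eqref{eq:Psi} give
\[
\Psi(aI+B_\eps/2)\succeq B_\eps/2+cP-o_P(1),
\]
with $c>0$ independent of $\eps$. Apply Lemma~\ref{lem:norm} with $t=1$ and let $\eps\downarrow0$. We obtain
\[
H^\circ:=H_{j-1}+\Sigma_j(C_{j-1})-\sigma W_j\succeq cP-o_P(1).
\]

On $\ker P$ the form of $H^\circ$ is at least that of $H_{j-1}$. This space is the sum of $\ker\Pi_{j-1}$ and the range of $\Pi_j$, which $H_{j-1}$ does not couple. The form is bounded below on the first summand by (b), and on the second by \eqref{eq:decouple}. By $(*)$, w.h.p.\ $H^\circ\succeq\delta'I$.

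By \eqref{eq:step}, the forms of $H_j$ and $H^\circ$ agree up to $o_P(1)$ on the hyperplane orthogonal to $Px$. So w.h.p.\ the second smallest eigenvalue of $H_j$ exceeds $\delta'/2$. Finally, apply \eqref{eq:capture} with $S=0$. Since $\mm_j<\omega_0$, it shows that for every $\theta>0$, w.h.p.\ $Q_\theta\ne0$. This proves (c), and hence (a).
\end{proof}

\begin{proof}
(Of Theorem~\ref{thm:spectral}.) If $\Xi_k\le1$, the claim follows from Theorem~\ref{thm:converse} and Lemma~\ref{lem:alt}(a). Otherwise, normalize $f=(f_1,f_2)$ to unit length. For small $\theta$, Proposition~\ref{prop:gap} gives $Q_\theta=ff^\T$ w.h.p. Take $S=\diag(\hat u\hat u^\T,\hat v\hat v^\T)$, so that $(I-S)Q_\theta=0$. Then \eqref{eq:capture} and Theorem~\ref{thm:converse} give the first two limits.

The unit vector $f'=(\|f_2\|\hat u,-\|f_1\|\hat v)$ is orthogonal to $f$. By \eqref{eq:Csplit}, $f'^\T C_kf'=o_P(N)$, and so
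\[
\|f_2\|\langle\hat u,x_1\rangle-\|f_1\|\langle\hat v,x_2\rangle=o_P(\sqrt N).
\]
Both inner products have magnitude of order $\sqrt N$, so w.h.p.\ they have the same sign.
\end{proof}

\subsection{Detection}

\begin{proposition}\label{prop:contig}
If $\Xi_k(\sigma)<1$, the transcript of every algorithm under the spiked model is contiguous to its transcript under pure noise.
\end{proposition}
\begin{proof}
Note that $\Xi_j<1$ for all $j\le k$. Let $\mathbb P$ be the spiked law. Let $L_j$ be the likelihood ratio of pass $j$ against pure noise, conditionally on $\F_{j-1}$. We prove by induction that, under $\mathbb P$, $L_j=O_P(1)$ and w.h.p.\ $H_j\succeq\delta_jI$ for a constant $\delta_j>0$.

This suffices. The product $L_1\cdots L_k$ is the density of $\mathbb P$ with respect to the law in which every pass returns pure noise and each $\hat\rho_j$ is drawn from its $\mathbb P$-conditional distribution given the past. The algorithm does not see the $\hat\rho_j$, so under that law the transcript has its null distribution. A density that is tight under $\mathbb P$ implies contiguity.

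\emph{Step 1: pure noise preserves the gap.} Assume $H_{j-1}\succeq\delta_{j-1}I$ w.h.p. By Lemma~\ref{lem:post}(c), $\Psi(0)=o_P(1)$. For small $B$ we therefore have
\[
\Psi(B)=\mathcal D(B)+O(\|B\|^2)+o_P(1),\qquad \mathcal D(B)=\Sigma_j(H_{j-1}^{-1}BH_{j-1}^{-1}),
\]
with all terms in the span of $P,P'$. W.h.p.\ $\mathcal D(I)\succeq c(P+P')$ for a constant $c>0$. Proposition~\ref{prop:lower} and Lemma~\ref{lem:alt}(a) give $\|B_\eps\|=O(\eps)$ w.h.p. Put $B=-B_\eps-\frac a2I$. By \eqref{eq:Psi} and the linearity of $\mathcal D$, for a small fixed $\eps$, w.h.p.
\[
\Psi(B)=-B_\eps+\tfrac a2\mathcal D(I)+O(\eps^2)+o_P(1)\succeq-B_\eps.
\]
Thus $t\Psi(B)-B\succeq\frac a2I$ for all $t\in[0,1]$.

Using an independent Brownian bridge, write $W_j=W(1)$ for a matrix Brownian motion $W(t)$. Put $\Gamma=D(\hat\rho_{j-1})\Pi_{j-1}-D(\hat\rho_j)\Pi_j=\Sigma_j(C_{j-1})+o_P(1)$. Apply Lemma~\ref{lem:norm} on a grid of times of small mesh $h$. Between grid points, $W(t)$ moves by $O(\sqrt h)$ in operator norm w.h.p., by L\'evy's maximal inequality. With $\delta_j=a/4$ we conclude that w.h.p.
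\begin{equation}\label{eq:nullgap}
H_{j-1}+t\Gamma-\sigma W(t)\succ\delta_jI\qquad\text{for all }t\in[0,1].
\end{equation}

\emph{Step 2: a gap bounds the posterior second moment.} Reveal pass $j$ gradually, through the process
\[
O(t)=t(P\mathbf X_0P'+P'\mathbf X_0P)+W(t).
\]
Let $\mathcal G_t$ be generated by $\F_{j-1}$ and this process up to time $t$. Put $C(t)=\E[xx^\T|\mathcal G_t]$ and $H(t)=H_{j-1}+t\Gamma-\sigma O(t)$, so that $H(1)=H_j$. The computation in Lemma~\ref{lem:post} gives
\[
H(t)C(t)=I-\sum_{l=1}^{\ell}E_l\,\E[\alpha_lxx^\T|\mathcal G_t].
\]
As in \eqref{eq:error}, the $E_l$ are a bounded number of $\F_{j-1}$-measurable projections. The scalars $\alpha_l$ satisfy $|\alpha_l|\le\eta:=K(\|R_0-\omega_0\|+N^{-1/4}\sum_{i\le j}\|\xi_i\|)$.

Put $c'=\delta_j/(2\ell)$ and $M_t=\E[\eta\|x\|^21\{\eta>c'\}|\mathcal G_t]$. This is a continuous nonnegative martingale, and its mean tends to zero by Gaussian tail bounds. So w.h.p.\ $\sup_tM_t<1$. Moreover $\|\E[\alpha_lxx^\T|\mathcal G_t]\|\le c'\|C(t)\|+M_t$.

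Let $t_*$ be the first time at which $\lambda_{\min}(H(t))\le\delta_j$ or $M_t\ge1$, with $t_*=\infty$ if there is none. For $t<t_*$ we have $\delta_j\|C(t)\|\le1+\ell+\frac12\delta_j\|C(t)\|$. Hence $\|C(t)\|\le2(1+\ell)/\delta_j$.

\emph{Step 3: change of measure.} Let $\mathbb Q$ agree with $\mathbb P$ on $\F_{j-1}$, and let $O(t)$ be pure noise under $\mathbb Q$. By Girsanov's formula, the relative entropy of $\mathbb P$ with respect to $\mathbb Q$ on $\mathcal G_{t_*\wedge1}$ is at most
\[
\frac N2\,\E\int_0^{t_*\wedge1}\big\|\E[X_0|\mathcal G_t]\big\|_F^2\,dt\le\frac{\sigma^2n}{2N}\Big(\frac{2(1+\ell)}{\delta_j}\Big)^2=O(1).
\]
Bounded relative entropy implies contiguity on this $\sigma$-field. The event that $t_*\le1$ and $\lambda_{\min}(H(t_*))\le\delta_j$ has vanishing $\mathbb Q$-probability by \eqref{eq:nullgap}. It therefore has vanishing $\mathbb P$-probability, and $\mathbb P(t_*>1)\to1$. So w.h.p.\ $H_j\succeq\delta_jI$, and $\mathbb P$ is contiguous to $\mathbb Q$ on all of $\mathcal G_1$. Equivalently, $L_j=O_P(1)$.
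\end{proof}

\begin{proof}
(Of Theorem~\ref{thm:threshold}.) By Lemma~\ref{lem:alt}, both overlaps are positive when $\Xi_k>1$ and both vanish otherwise. An algorithm can simulate any weaker signal by replacing $Y$ with $tY+\sqrt{1-t^2}Z'$, where $Z'$ is an independent copy of $Z$. Theorems~\ref{thm:converse} and \ref{thm:spectral} thus show that the set $\{\sigma:\Xi_k(\sigma)>1\}$ is upward closed. It is open, it misses $(0,1]$, and it contains every $\sigma>\beta^{-1/4}$, because there $\Xi_k\ge\Xi_1>1$. So it has the form $(\sigma_k^*,\infty)$.

Let $\sigma>\sigma_k^*$. Split $Y$ as in the proof of Theorem~\ref{thm:attain}, with $\sigma'=\sqrt{1-2\alpha}\,\sigma>\sigma_k^*$, and compute $\hat u$ from $Y^{(0)}$ by Theorem~\ref{thm:spectral}. Consider the squared norm of the projection of $Y^{(1)\T}\hat u$ onto $\mathcal R_1$. Under pure noise it tends to $\beta\sqrt\gamma$. Under the spiked model it tends to $\beta\sqrt\gamma+\alpha\beta\sigma^2\U_k^2(\sigma')$. This gives a consistent test.

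Let $\sigma<\sigma_k^*$. The function $\Xi_k$ is rational and $\Xi_k(1)=0$, so there is $\sigma'\in(\sigma,\sigma_k^*)$ with $\Xi_k(\sigma')<1$. Every transcript at strength $\sigma$ can be simulated at strength $\sigma'$, with the same null law. Proposition~\ref{prop:contig} completes the proof.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:fixed}}\label{app:fixed}

Each coordinate of $T_\eps$ is a power series in $w$ with nonnegative coefficients; for the second equation in \eqref{eq:system} this uses $\omega_{j-1}\ge\omega_j$. So $T_\eps$ is monotone, and convex along nonnegative directions. Each coordinate is nonincreasing in $\eps$, and strictly decreasing wherever it is positive. The arguments here and in Appendix~\ref{app:alt} follow the classical treatment of extinction probabilities of branching processes \cite{Har}.

(a) The point $\bar w$ is a supersolution. By monotonicity, the iterates from $0$ increase and stay below every supersolution, so they converge to a fixed point. As $\eps\downarrow0$, $w^\eps$ increases to a fixed point of $T_0$ lying below $w^0$. By minimality it equals $w^0$.

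(b) Let $w\in[0,\bar w]$ be a fixed point, so that $w\ge w^\eps$. Let $t\in[0,1]$ be the least number with $w\le(1-t)w^\eps+t\bar w$. By monotonicity and convexity,
\[
w=T_\eps(w)\le(1-t)w^\eps+tT_\eps(\bar w).
\]
We have $T_\eps(\bar w)<\bar w$ in every coordinate where $\bar w>0$. If $t>0$, this contradicts the minimality of $t$.

(c) Let $\zeta=\bar w-w^0$, computed at $\sigma$, and fix $t\in(0,1)$. It suffices to show that $\bar w(\sigma')-t\zeta$ is a supersolution at every $\sigma'$ near $\sigma$. This point lies in the domain, and the claim is that
\[
\big[T_0(\bar w)-T_0(\bar w-t\zeta)\big]_{\sigma'}\ \ge\ t\,\big[T_0(\bar w)-T_0(\bar w-\zeta)\big]_{\sigma}.
\]
The linear terms $e_j$ contribute equally to the two sides. The remaining part of each coordinate of $T_0$ is either constant or strictly convex on the segment $[w^0,\bar w]$. If it is constant, it contributes zero on the right and a nonnegative amount on the left. If it is strictly convex, the inequality is strict at $\sigma'=\sigma$, and it persists nearby. \qed

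\section{Proof of Lemma~\ref{lem:alt}}\label{app:alt}

Let $\iota(j)$ be $2$ for odd $j$ and $1$ for even $j$. By induction, $\omega_j$ and $\rho_j$ differ from $\omega_{j-1}$ and $\rho_{j-1}$ only in coordinate $\iota(j)$. So for $w\in[0,\bar w]$, the pair $e_j$ is supported on that coordinate. Let $b_j$, $c_j$ and $g_j$ be coordinate $\iota(j)$ of $\mu_j$, $e_j$ and $h_j$. Let $g_{-1}$ be the second coordinate of $h_0$. Then \eqref{eq:system} contains the closed scalar system
\begin{equation}\label{eq:scalar}
b_{j-1}=g_{j-1}(b_j+c_j),\qquad c_j=g_{j-2}(b_{j-1}+c_{j-1})-g_j(b_{j-1}),\qquad 1\le j\le k,
\end{equation}
with $c_0=0$ and $b_k$ fixed. This system determines $\mm_k$, because the coordinates of $\mu_{k-1}$ are $b_{k-1}$ and $c_k+g_k(\rho_{k,\iota(k-1)})$. The same holds for $\eps>0$, with shifted arguments.

Put $y_j=\sigma^2\rho_{j,\iota(j)}^2/\omega_{j,\iota(j)}$ and $y_{-1}=\sigma^2\omega_{0,2}$. Then $y_{j-2}>y_j$, $y_{j-1}y_j=\kappa_j$ and $y_{-1}y_0=\sigma^4$. The linearization of \eqref{eq:scalar} at $\bar w$ is
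\begin{equation}\label{eq:linear}
p_{j-1}=y_{j-1}(p_j+q_j),\qquad q_j=y_{j-2}(p_{j-1}+q_{j-1})-y_jp_{j-1},
\end{equation}
with $q_0=p_k=0$. Its matrix $M_k$ is nonnegative and irreducible. Let $\varrho_k$ be its spectral radius.

We claim that $\varrho_k-1$ has the sign of $\Xi_k-1$. Solve \eqref{eq:linear} forwards from $p_0=1$ and $q_0=0$, leaving $p_k$ free. The numbers $z_j=y_jp_{j-1}-p_j$ satisfy $z_1=(\sigma^4-1)/y_0$ and $z_j=z_{j-1}/y_{j-1}$. Summing, we find
\[
p_j=y_1\cdots y_j\,(1-\Xi_j).
\]
If $p_0,\dots,p_{k-1}>0$, then all $q_j>0$. Applying $I-M_k$ to this positive vector gives $y_{k-1}p_k$ in one coordinate and zero in the others. Pairing with the left Perron vector proves the claim in this case. Otherwise, let $l<k$ be the first index with $p_l\le0$. The case just treated gives $\varrho_l\ge1$. Then $\varrho_k>1$, since $M_l$ is a proper principal submatrix of $M_k$. Also $\Xi_k>\Xi_l\ge1$, so the claim holds here too.

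Suppose $\varrho_k>1$. Subtracting a small multiple of the right Perron vector from $\bar w$ gives a supersolution of \eqref{eq:scalar}. So all $2k$ coordinates of the smallest solution are strictly below their trivial values, which proves (b).

Suppose $\varrho_k\le1$, and let $\zeta\ge0$ be the difference between the trivial and the smallest solution. Convexity gives $\zeta\le M_k\zeta$. If $\zeta\ne0$, then some $b_{j-1}$ differs from its trivial value, and the inequality is strict in that row. Pairing with the left Perron vector would give $\varrho_k>1$. Hence $\zeta=0$ and $\mm_k=\omega_0$. If $\varrho_k<1$, then $I-M_k$ is invertible. The implicit function theorem and $w^\eps\to w^0$ then give $\omega_0-\mm_k^\eps=O(\eps)$. \qed

\section{Proof of Lemma~\ref{lem:dyson}}\label{app:dyson}

First let $s$ be deterministic, and put $M=J_{j-1}+aI+D(s)\Pi_j+\Sigma_j(C_{j-1})$. This matrix is $\F_{j-1}$-measurable and has norm $O_P(1)$. By \eqref{eq:step} and Lemma~\ref{lem:post}(b), $G^{-1}\simeq M-\sigma W_j$. For $\eta>0$ let $G_\eta=(M-\sigma W_j-\mathrm i\eta I)^{-1}$. For an $\F_{j-1}$-measurable matrix $B'$ of norm $O_P(1)$, define
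\[
\Theta(G')=N^{-1}\tr B'\big((M-\Sigma_j(G'))G'-I\big).
\]

Condition on $\F_{j-1}$. For a fixed matrix $G'$, a direct computation gives $\sigma^2\E[W_jG'W_j]=\Sigma_j(G')+O(\|G'\|/N)$. Gaussian integration by parts therefore gives $\sigma\E[W_jG_\eta]=\E[\Sigma_j(G_\eta)G_\eta]+O(\eta^{-2}/N)$. Since $(M-\sigma W_j-\mathrm i\eta I)G_\eta=I$, the conditional mean of
\[
\Theta(G_\eta)-\mathrm i\eta N^{-1}\tr(B'G_\eta)
\]
is $O_P(1/N)$. This quantity is an $O_P(N^{-1/2})$-Lipschitz function of $W_j$ in Frobenius norm. By the Gaussian Poincar\'e inequality it is $o_P(1)$.

We have $G_\eta\simeq(G^{-1}-\mathrm i\eta I)^{-1}$. The latter matrix has norm at most $1/a$ and is within $\eta/a^2$ of $G$ in operator norm. Letting $\eta\downarrow0$ gives $\Theta(G)=o_P(1)$.

Now let $B_0$ be the part of $I$, $\Pi_{j-1}$ or $\Pi_j$ on one side, and take
\[
B'=B_0\big(J_{j-1}+aI+D(p)P_j+D(p')\Pi_j\big)^{-1},\qquad p,p'\ge0.
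\]
On compact sets, $\Theta(G)$ is Lipschitz in $(s,p,p')$ with constant $O_P(1)$. By a finite net, it is $o_P(1)$ uniformly on such sets. We may therefore use random parameters of size $O_P(1)$, and choose them so that $B'=B_0\hat G$. Since $M-\Sigma_j(G)=\hat G^{-1}+o_P(1)$, we obtain $N^{-1}\tr B_0(G-\hat G)=o_P(1)$. \qed

\section{Proof of Lemma~\ref{lem:norm}}\label{app:norm}

Condition on $\F_{j-1}$. By a finite net for the coefficients of $B$, it suffices to show that for deterministic $M\succeq\frac c2I$,
\[
\sigma\sqrt t\,W_j\preceq M+t\Sigma_j(M^{-1})+o_P(1).
\]
We use the comparison behind Chevet's inequality. Let $g\sim\mathcal N(0,I_{n+m})$. For unit vectors $f$, put $\zeta_f=\|Pf\|P'g+\|P'f\|Pg$, and consider the Gaussian processes
\[
\mathcal X_f=\sigma\sqrt t\,f^\T W_jf,\qquad \mathcal X'_f=2\sigma\sqrt{t/N}\,\langle\zeta_f,f\rangle.
\]
For two unit vectors $f,\tilde f$, write $p=Pf$, $p'=P'f$, $q=P\tilde f$ and $q'=P'\tilde f$. The variance of the increment of $\mathcal X'$ exceeds that of $\mathcal X$ by $4\sigma^2t/N$ times
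\[
(\|p\|\|p'\|-\|q\|\|q'\|)^2+2(\|p\|\|q\|-\langle p,q\rangle)(\|p'\|\|q'\|-\langle p',q'\rangle)\ge0.
\]
The Sudakov--Fernique inequality \cite[Theorem 2.2.3]{AT} states that, of two Gaussian processes with the same mean function, the one with larger increment variances has the larger expected supremum. We apply it after subtracting $f^\T(M+t\Sigma_j(M^{-1}))f$ from both processes.

We have $\mathcal X_f'\le f^\T Mf+t\sigma^2\zeta_f^\T M^{-1}\zeta_f/N$. The last term is a combination, with bounded coefficients, of three quadratic forms in $g$. Its mean is $tf^\T\Sigma_j(M^{-1})f$, because $PP'=0$. Its deviation from the mean, maximized over $f$, is $O(N^{-1/2})$ in $L^1$. Hence the largest eigenvalue of $\sigma\sqrt t\,W_j-M-t\Sigma_j(M^{-1})$ has expectation at most $O(N^{-1/2})$. Gaussian concentration of this eigenvalue completes the proof. \qed

\end{document}
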